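\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\SO}{\mathcal O}
\newcommand{\SRR}{\mathcal R^0}
\newcommand{\CC}{\mathcal C}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Sp}{Spec}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Birational homeomorphisms and Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

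\begin{abstract}
We prove that every irreducible quasi-projective variety over $\R$ has a projective birational modification which is a biregulous homeomorphism on real points and has only Du Bois singularities. All its Du Bois complexes are concentrated in degree zero, and normality can be preserved. This extends to every dimension what the central seminormalization achieves for central curves. One cannot replace ``Du Bois'' by ``rational'' or ``log canonical''. The theorem holds over every field of characteristic zero which is not algebraically closed, with a modification that is bijective on rational points. As an application, rings of regulous functions are $K_0$-regular.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how much the singularities of a real algebraic variety can be improved without changing its real points. Over $\C$ the corresponding question is settled by the seminormalization of Andreotti and Bombieri \cite{AB} and Traverso \cite{T}: a proper bijective morphism is finite, and the seminormalization is the largest modification of this kind. See \cite{BFMQ} for a recent treatment.

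Over $\R$ the relevant maps are the biregulous homeomorphisms. Recall that a continuous function is regulous if it is rational on every subvariety \cite{FHMM,KN}. Fichou, Monnier and Quarez \cite{FMQ} constructed the central seminormalization, which is the largest finite birational modification that is biregulous on the closure of the smooth real points. Monnier \cite{Mo} extended it to the relative setting and to schemes, and decomposed it into finitely many gluings. For curves this answers the question. In higher dimension a finite birational modification does nothing to a normal variety, however singular it is.

A biregulous homeomorphism, however, need not come from a finite morphism (Example \ref{fermat}), so there is room to go further. The theory of Du Bois \cite{DB} suggests how far. It attaches to a variety $X$ complexes $\DB^p_X$, which are the sheaves of $p$-forms when $X$ is smooth. The sheaf $\mathcal H^0(\DB^0_X)$ is the structure sheaf of the seminormalization, and $X$ is called \emph{Du Bois} if it is seminormal and $\DB^0_X$ has no higher cohomology. This class contains the rational and the log canonical singularities, and it plays an important role in moduli theory \cite[Ch.~6]{Ko}. We say that $X$ is \emph{totally Du Bois} if it is seminormal and none of the complexes $\DB^p_X$ has higher cohomology. Our principal result is the following (Theorems \ref{main} and \ref{real}).

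\begin{mainthm}
Let $X$ be an irreducible quasi-projective variety over $\R$. There is a projective birational morphism $\pi:X'\to X$, with $X'$ irreducible and totally Du Bois, such that $X'(\R)\to X(\R)$ is a biregulous homeomorphism. It is an isomorphism near the smooth real points of $X$, and $X'$ is normal if $X$ is normal.
\end{mainthm}

The proof works over any field $k$ of characteristic zero which is not algebraically closed. Given a non-constant polynomial without root in $k$, we obtain one morphism $\pi$ which is bijective on $K$-points for every extension $K$ in which the polynomial still has no root. For instance, every irreducible quasi-projective variety over $\Q$ has a Du Bois modification with the same points over all extensions of $\Q$ not containing $\sqrt{-1}$. We know of no earlier general result of this kind in dimension at least two.

The second section sets up a language covering both situations, in which regulous maps are defined by a valuative condition. In the third section we extend regulous functions from a subvariety. The formula and the induction used there are adapted from Koll\'ar and Nowak \cite{KN}. What we add is that the extension can be made regular without losing normality; this rests on Grothendieck's connectedness theorem.

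The fourth section contains the main construction, a non-finite counterpart of the gluings of \cite{T,Mo}. We make the conormal bundle of a normal crossing divisor very positive by blowing up a subscheme without real points, and we then contract the divisor onto a prescribed variety. Contracting with the help of a divisor without real points goes back to the algebraic blowing down of Akbulut and King \cite{AK}. The role of a positive conormal bundle is familiar from Artin's contractions \cite{Ar} and from the Du Bois complexes of cones \cite{SVV,PS}. Here the blown-up variety is singular and changes as the positivity grows, so the point is to obtain a uniform vanishing theorem. We use for this the toric computation of \cite{CHWW1}.

In the fifth section we prove the existence theorems by induction on the dimension. The induction also yields a strong form of central seminormality, which is what allows us to preserve normality.

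The last section returns to real varieties. We compare our models with the central seminormalization, and we prove for $K_0$ of rings of regulous functions the homotopy invariance that Traverso proved for the Picard group of a seminormal ring. We also determine the normal central surfaces which are biregulous to a surface with rational singularities, and we show that the theorem fails for rational and for log canonical singularities.

\section{Admissible points and regulous maps}

Throughout, $k$ is a field of characteristic zero. A \emph{variety} is a reduced quasi-projective $k$-scheme, possibly reducible, and neighborhoods are Zariski open. We fix a class $\CC$ of field extensions of $k$, of one of the following two kinds.
\begin{enumerate}
\item[(R)] $k=\R$, and $\CC$ consists of the real fields.
\item[($\varphi$)] $\varphi\in k[t]$ is monic, of degree at least $2$, without root in $k$, and $\CC$ consists of the fields in which $\varphi$ has no root.
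\end{enumerate}
The fields in $\CC$ are called \emph{admissible}. A valuation ring $V\supset k$, or a scheme-theoretic point of a variety $X$, is called admissible if its residue field is. We write $X^\circ$ for the set of admissible points; in case (R), for $X$ affine, this is the set of real prime ideals. Valuations are written multiplicatively, so that $V=\{|a|\leq1\}$.

\begin{lem}\label{fields}
\begin{enumerate}
\item[1)] Subextensions and ultraproducts of admissible fields are admissible.
\item[2)] For every $s\geq1$ there is a form $\Phi\in k[t_0,\ldots,t_s]$ of degree $e\geq2$, with $\Phi(1,0,\ldots,0)=1$, which has no non-trivial zero in any admissible field. In the fraction field of an admissible valuation ring,
$$|\Phi(a_0,\ldots,a_s)|=\max_i|a_i|^e.$$
\item[3)] If $V$ is admissible, then so are its fraction field and the rings $V/\p$ and $V_\p$, for every prime ideal $\p$.
\end{enumerate}
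\end{lem}

\begin{proof}
Both classes are defined by universal first order axioms, whence 1). In case (R) take $\Phi=\sum t_i^2$. In case ($\varphi$) let $\Phi_1$ be the homogenization of $\varphi$, and put $\Phi_{s+1}=\Phi_1(\Phi_s,t_{s+1}^{\deg\Phi_s})$. To get the formula in 2), divide by a largest $a_i$ and pass to the residue field. The formula shows that these forms have no non-trivial zero in the fraction field of $V$, which is therefore admissible. Apply this to $V/\p$ to finish 3).
\end{proof}

The letter $\Phi$ will always denote such a form, in the number of variables needed.

\begin{lem}\label{points}
Let $X$ be a variety.
\begin{enumerate}
\item[1)] Every neighborhood of $X^\circ$ contains an affine neighborhood of $X^\circ$.
\item[2)] Let $x\in X^\circ$ be a smooth point. The fraction field of $\SO_{X,x}$ has a valuation ring dominating $\SO_{X,x}$ with residue field $k(x)$. In particular the generic point of the component through $x$ is admissible.
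\end{enumerate}
\end{lem}

\begin{proof}
Let $\overline U$ be a projective closure of the neighborhood $U$, and let $g_0,\ldots,g_s$ be forms of the same positive degree whose zero set in $\overline U$ is $\overline U\setminus U$. The complement of $\{\Phi(g_0,\ldots,g_s)=0\}$ in $\overline U$ satisfies 1). For 2), compose the discrete valuations given by a regular system of parameters.
\end{proof}

\begin{defn}
A \emph{regulous map} $\sigma:X\to T$ between varieties is a family of maps $X(K)\to T(K)$, for $K\in\CC$, which is compatible with $k$-embeddings of fields and satisfies the following condition. For every admissible valuation ring $V$, it sends $X(V)$ to $T(V)$ and commutes with reduction to the residue field. We denote by $\SRR(X)$ the ring of regulous maps $X\to\A^1$.

A \emph{$\CC$-bijection} is a projective morphism $X'\to X$ of varieties which is bijective on $K$-points for every $K\in\CC$.
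\end{defn}

The last condition says that $X'^\circ\to X^\circ$ is bijective and preserves residue fields. Thus $\CC$-bijections are modelled on the centrally subintegral morphisms of \cite{Mo}, with ``projective'' in place of ``finite''.

\begin{lem}\label{regulous}
Let $\sigma:X\to T$ be a regulous map.
\begin{enumerate}
\item[1)] Let $x\in X^\circ$ be a smooth point. The value of $\sigma$ at the generic point of the component through $x$ is a rational map. If this rational map is defined at $x$, it agrees with $\sigma$ at $x$.
\item[2)] The set $X^\circ$ is covered by finitely many irreducible locally closed subvarieties, with admissible generic points, on each of which $\sigma$ is induced by a morphism.
\end{enumerate}
Moreover, the inverse of a $\CC$-bijection is regulous.
\end{lem}

\begin{proof}
For 1), apply the definition to the valuation ring of Lemma \ref{points}. By 1), $\sigma$ is induced by a morphism on a dense open subset of the closure of $X^\circ$, and 2) follows by noetherian induction. The last assertion is the valuative criterion of properness.
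\end{proof}

\begin{prop}\label{usual}
In case {\rm (R)}, $\SRR(X)$ is the ring of continuous functions on $X(\R)$ whose restriction to every irreducible algebraic subset is rational.
\end{prop}

\begin{proof}
We may assume $X$ affine. By Lemma \ref{regulous} and the Artin--Lang theorem, an element $f$ of $\SRR(X)$ is determined by its values on $X(\R)$, and is regular on the strata of a finite algebraic stratification. Applying the definition to $\R[[t]]$ and using the curve selection lemma, we see that $f$ is continuous.

Conversely, let $f$ be as in the statement. It is regular on the strata of a stratification, so it defines maps $X(K)\to K$ for all real $K$. For $K$ real closed, this map is the extension of the semi-algebraic function $f$. An admissible valuation ring is the trace of a convex subring $V$ of a real closed field, and $V$ contains a copy $\kappa\supset\R$ of its residue field, which is real closed. Let $a\in X(V)$, with reduction $\bar a\in X(\kappa)$. By continuity over $\kappa$ and the transfer principle \cite[Ch.~5]{BCR}, $f(a)-f(\bar a)$ is infinitesimal with respect to $\kappa$. Hence $f(a)$ lies in $V$ and reduces to $f(\bar a)$.
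\end{proof}

\section{Extension of regulous functions}

In this section $X$ is an irreducible affine variety of dimension $d$, and $Z\subsetneq X$ is a closed subvariety.

\begin{defn}
A \emph{chart} of $(X,Z)$ consists of a birational morphism $X_1\to X$ from an irreducible affine variety, which is an isomorphism over a neighborhood of $(X\setminus Z)^\circ$, and of a regulous section $\sigma_1:X\to X_1$. A chart $X_2$ \emph{dominates} $X_1$ if some $X$-morphism $X_2\to X_1$ carries $\sigma_2$ to $\sigma_1$.
\end{defn}

\begin{ex}
The Cartan umbrella $z(x^2+y^2)=x^3$ is a chart of $(\A^2_\R,\{0\})$. The section meets the $z$-axis in one point only. So a chart may have admissible points outside the image of its section.
\end{ex}

\begin{prop}\label{extension}
Let $X_1$ be a chart, let $S\subset Z$ be a closed subvariety and let $\tau\in\SRR(S)$. There are a chart $X_2$ dominating $X_1$ and a function $h\in\SO(X_2)$ such that $h\circ\sigma_2=\tau$ on $S$. If $X_1$ is normal and $Z$ has codimension at least two, then $X_2$ can be taken normal.
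\end{prop}

\begin{proof}
We may assume that $S$ is non-empty and that $S^\circ$ is dense in $S$. We use induction on $\dim S$.

\smallskip
\emph{Step 1: a reduction.} The function $\tau$ is regular on a dense open subset of $S$. So there are $p_0,q\in\SO(X)$ such that $q$ vanishes identically on no component of $S$, and $p_0=q\tau$ in $\SRR(S)$. Apply the induction hypothesis to $S\cap\{q=0\}$. After changing $X_1$, there is $h_1\in\SO(X_1)$ with $h_1\circ\sigma_1=\tau$ on this subvariety. Replace $\tau$ by $\tau-h_1\circ\sigma_1$ and put $p=p_0-qh_1$. On admissible points of $S$ we now have
\begin{equation}\label{reduction}
p\circ\sigma_1=q\tau,\qquad\text{and}\qquad \tau=0\ \text{ wherever }\ q=0.
\end{equation}

Let $S_1\subset X_1$ be the closure of $\sigma_1(S^\circ)$; it maps into $S$. By Lemma \ref{regulous}, $\dim S_1=\dim S$, and each component of $S_1$ of this dimension dominates a component of $S$. Hence
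\begin{equation}\label{dimension}
\dim(S_1\cap\{q=0\})<\dim S.
\end{equation}
Let $I=(z_1,\ldots,z_s)$ be the ideal of $S_1$. Given an admissible $V$ and $a\in X(V)$, we evaluate functions on $X_1$ at $\sigma_1(a)$, and we write $|z|=\max|z_i|$.

\smallskip
\emph{Step 2: an inequality.} We claim that there is an integer $M\geq1$ such that, for all $V$ and $a$,
\begin{equation}\label{loj}
0<|q|<1\ \text{ and }\ |z|\leq|q|^M\quad\Longrightarrow\quad|p|<|q|.
\end{equation}
Otherwise, choose a counterexample for each $M$ and take a non-principal ultraproduct. The map $\sigma_1$ commutes with ultraproducts, by 2) of Lemma \ref{regulous}. We get $V$ and $a$ with $0<|q|<1$ and $|p|\geq|q|$, for which the $z_i$ lie in the prime ideal $\p=\bigcap_M q^MV$.

Let $\bar a\in X(V/\p)$ be the image of $a$. Since $V_\p$ is admissible, $\sigma_1(\bar a)$ is the reduction of $\sigma_1(a)$ modulo $\p$. It lies in $S_1$, so $\bar a\in S(V/\p)$. By \eqref{reduction}, $\tau(\bar a)$ is equal to $p/q$ and lies in the maximal ideal of $V/\p$. As $\p\subset q^2V$, this gives $|p|<|q|$, a contradiction.

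\smallskip
\emph{Step 3: the extension.} Put $m=e(M+1)$ and
$$Q=\Phi(q^{M+1},z_1,\ldots,z_s),\qquad P=pq^{m-1}+w,$$
where $w\in I^{e+1}$ will be chosen below. We have $Q\equiv q^m$ modulo $I$. The admissible zeros of $Q$ lie in $S_1\cap\{q=0\}$, where $P$ vanishes too. Define $\tilde\tau$ to be $(P/Q)\circ\sigma_1$ where $Q\circ\sigma_1\neq0$, and $0$ elsewhere. By \eqref{reduction}, $\tilde\tau$ extends $\tau$.

To see that $\tilde\tau$ is regulous, let $a\in X(V)$. There is nothing to prove if the value of $Q$ is a unit or is zero. Otherwise $|q|<1$ and $|z|<1$, and we must show that
$$|P|<|Q|=\max(|q|^{M+1},|z|)^e.$$
We have $|w|\leq|z|^{e+1}<|Q|$. For the other term we may assume $q\neq0$. If $|z|\leq|q|^M$, then $|pq^{m-1}|<|q|^m\leq|Q|$ by \eqref{loj}. If $|z|>|q|^M$, then $|pq^{m-1}|\leq|q|^{eM}<|z|^e\leq|Q|$.

\smallskip
\emph{Step 4: the chart.} Take for $w$ a general $k$-linear combination of finitely many generators of $I^{e+1}$. These generators have no common zero outside $S_1$. By Bertini's theorem, the hypersurface $P=0$ is smooth outside $S_1\cup\Sing X_1$. Moreover it contains no component of $\{Q=0\}$ or of $\Sing X_1$, except possibly those contained in $S_1$. Together with \eqref{dimension}, this shows that $N=\{P=Q=0\}$ has codimension at least two.

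Let $\Gamma\subset X_1\times\A^1$ be the hypersurface $Qt=P$. It has pure dimension $d$. It maps isomorphically to $X_1$ over $\{Q\neq0\}$, and the rest of it is $N\times\A^1$, which has smaller dimension. Thus $\Gamma$ is irreducible. Then $\Gamma_{\rm red}$, with the section $(\sigma_1,\tilde\tau)$, is a chart dominating $X_1$, and $h=t+h_1$ solves the original problem.

\smallskip
\emph{Step 5: normality.} Assume that $X_1$ is normal and $\dim Z\leq d-2$. We first show that $\Gamma$ is regular in codimension one. Only the generic points of the $N_0\times\A^1$ have to be considered, where $N_0$ is a component of $N$ of codimension two. By \eqref{dimension}, $N_0\not\subset S_1$. Also $N_0\not\subset\Sing X_1$, since it would otherwise be a component of $\Sing X_1$ on which $P$ vanishes. So $P$ is a regular parameter at the generic point of $N_0$, and $Qt-P$ is a regular parameter at the generic point of $N_0\times\A^1$.

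Grothendieck's connectedness theorem \cite[XIII, Thm.~2.1]{Gr} says that a hypersurface in the spectrum of a complete noetherian local domain is connected in codimension one. Apply it to the completed local rings of the normal variety $(X_1\times\A^1)_{\bar k}$. The completed local rings of $\Gamma_{\bar k}$ at closed points are then both connected and regular in codimension one, so their spectra are irreducible.

The normalization $X_2\to\Gamma_{\rm red}$ is therefore bijective on $\bar k$-points. It is a finite universal homeomorphism, hence a $\CC$-bijection since the characteristic is zero. The section lifts to $X_2$ by Lemma \ref{regulous}. Nothing has changed over $\{Q\neq0\}$, so $X_2$ is a chart.
\end{proof}

\section{Du Bois gluings}

\subsection{Du Bois complexes}

Over $k$, the complex $\DB^p_X$ may be defined as the derived direct image, on the Zariski site of $X$, of the cdh-sheafification of $\Omega^p_{/k}$. We refer to \cite{DB} and \cite[\S\S4, 6, 7]{HJ} for the following facts. These complexes are contravariant in $X$, have coherent cohomology, and commute with \'etale pull-back. The sheaf $\mathcal H^0(\DB^0_X)$ is the structure sheaf of the seminormalization. For a closed subvariety $S\subset X$, define $\DB^p_{X,S}$ by the triangle
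$$\DB^p_{X,S}\to\DB^p_X\to\DB^p_S\xrightarrow{+1}.$$
If $g:Y\to X$ is proper and is an isomorphism over $X\setminus S$, then
\begin{equation}\label{excision}
\DB^p_{X,S}\simeq Rg_*\DB^p_{Y,g^{-1}(S)}.
\end{equation}

\begin{defn}
A variety $X$ is \emph{totally Du Bois} if $\SO_X\simeq\DB^0_X$ and $\mathcal H^q(\DB^p_X)=0$ for all $p\geq0$ and $q>0$.
\end{defn}

In the terminology of \cite{SVV}, this means that $X$ is seminormal and pre-$m$-Du Bois for every $m$.

Let $C$ be a rational polyhedral cone of full dimension in $M\otimes\R$, where $M$ is a lattice, and let $W=\Sp k[C\cap M]$. The orbit closures of $W$ correspond to the faces of $C$. For $m\in C\cap M$, let $V_m\subset M\otimes k$ be spanned by the lattice points of the smallest face containing $m$. We regard $M\otimes k$ as a space of $1$-forms, through $m\mapsto\dlog\chi^m$.

\begin{lem}\label{toric}
Let $S\subset W$ be a union of orbit closures, and let $C_S$ be the union of the corresponding faces. Then $\DB^p_{W,S}$ is the sheaf associated with
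$$\bigoplus_{m\in(C\setminus C_S)\cap M}\chi^m\,\Lambda^pV_m.$$
\end{lem}

\begin{proof}
For $S=\emptyset$ this is \cite[Thm.~4.1 and (3.3)]{CHWW1}, where the isomorphism is shown to be compatible with restriction to orbit closures. In general we use induction on the number of orbit closures. Write $S=S'\cup S''$, where $S''$ is one of them. By \eqref{excision} there is a triangle
$$\DB^p_{W,S}\to\DB^p_{W,S'}\to\DB^p_{S'',S''\cap S'}\xrightarrow{+1}.$$
By induction, the second arrow is the projection onto the summands indexed by $C_{S''}\setminus C_{S'}$.
\end{proof}

\subsection{The gluing theorem}

\begin{thm}\label{gluing}
Let $\psi:Y\to B$ be a proper morphism of varieties, with $Y$ smooth. Let $F\subset Y$ be a simple normal crossing divisor, and let $D\subset B$ be a closed subvariety containing $\psi(F)$. There exist a commutative diagram of projective morphisms of varieties
\[
\begin{array}{ccc}
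Y'&\stackrel{g}{\longrightarrow}&X'\\
{\scriptstyle\rho}\downarrow\phantom{\scriptstyle\rho}&&\downarrow\\
Y&\stackrel{\psi}{\longrightarrow}&B
\end{array}
\]
and a closed immersion $D\subset X'$ over $B$ with the following properties, where $F'=g^{-1}(D)_{\rm red}$.
\begin{enumerate}
\item[1)] The morphism $\rho$ is birational, and is an isomorphism over an open set containing $Y^\circ$ and the generic points of $F$. The variety $Y'$ is locally \'etale over normal toric varieties. The divisor $F'$ is the strict transform of $F$, and $F'\to F$ is surjective with geometrically connected fibres.
\item[2)] The morphism $g$ induces an isomorphism $Y'\setminus F'\simeq X'\setminus D$, and
$$\SO_{X'}=g_*\SO_{Y'}\times_{g_*\SO_{F'}}\SO_D.$$
\item[3)] We have $R^qg_*\SO_{Y'}(-F')=0$ for $q>0$. If $D$ is totally Du Bois, then so is $X'$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: an ample divisor without admissible points.} Embed $Y$ as a locally closed subvariety of $\PP^m$. Let $\beta:\widetilde{\PP}\to\PP^m$ be a log resolution of $\{\Phi=0\}$, obtained by blowing up centres lying over this hypersurface. Its reduced preimage $H$ has no admissible point. It is the support of an effective ample divisor $A$: subtract a suitable exceptional divisor from a large multiple of $\beta^*\{\Phi=0\}$.

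Move $Y$ by a general element of $\mathrm{GL}_{m+1}(k)$, and apply Kleiman's transversality theorem \cite{Kl} to the strata of $(Y,F)$ and of $(\widetilde\PP,H)$. Then $\beta^{-1}(Y)$ is smooth, and the pull-backs of $F$ and $H$ add up to a reduced simple normal crossing divisor. The morphism $\beta^{-1}(Y)\to Y$ is an isomorphism off $H$, and its fibres are non-empty and geometrically connected. We may therefore replace $(Y,F)$ by its preimage. From now on $Y$ carries an effective ample divisor $A$, with support $H$, such that $H^\circ=\emptyset$ and $F+H$ is a reduced simple normal crossing divisor.

\smallskip
\emph{Step 2: the choice of a multiple.} Put $\mathcal L^p=\Omega^p_Y(\log(F+H))$. We define two families of coherent sheaves on $F$:
$$\mathcal G^p=\operatorname{Im}\big(\mathcal L^p(-H)+\Omega^p_Y\to\mathcal L^p|_F\big),\qquad
\mathcal D^p=\mathcal G^p/\operatorname{Im}\mathcal L^p(-H).$$
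Only finitely many are non-zero. Choose $n_0$ such that $L_0=\SO_Y(n_0A-F)$ is ample. Apply Serre's vanishing theorem on the projective bundle of $(L_0\oplus\SO_Y(A))|_F$. It shows that the twists of our sheaves by $L_0^i\otimes\SO_Y(i'A)$ have no higher direct image under $\psi$, as soon as $i,i'\geq0$ and $i+i'$ is large. Hence we can fix $n\geq1$ such that $L=\SO_Y(nA-F)$ is very ample and
\begin{equation}\label{serre}
R^q\psi_*(\mathcal G^p\otimes L^j)=R^q\psi_*(\mathcal D^p\otimes L^j)=0
\quad\text{for all } p,\ \text{all } q>0\ \text{and all } j\geq1.
\end{equation}

\smallskip
\emph{Step 3: the blowing up.} Let $\rho:Y'\to Y$ be the blowing up of the ideal $\SO_Y(-F)+\SO_Y(-nA)$, with exceptional Cartier divisor $G$. It is an isomorphism off $F\cap H$. We have $\rho^*F=F'+G$ and $\rho^*(nA)=A'+G$, where $F'$ and $A'$ are disjoint effective Cartier divisors.

Near a closed point of $Y$ choose \'etale coordinates $x_1,\ldots,x_r$, $y_1,\ldots,y_s$, $w_1,\ldots,w_t$, with the $w_i$ invertible, such that $F$ has equation $x_1\cdots x_r$ and $nA$ has equation $y^\alpha$, with all $\alpha_l>0$. Then $Y'\setminus A'$ and $Y'\setminus F'$ are given in $Y\times\A^1$ respectively by
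\begin{equation}\label{charts}
u\,y^\alpha=x_1\cdots x_r\qquad\text{and}\qquad\xi\,x_1\cdots x_r=y^\alpha.
\end{equation}
These irreducible binomials define toric hypersurfaces which are regular in codimension one, hence normal. In the first one, $F'$ has equation $u=0$. So $F'$ is reduced and maps isomorphically onto $F$. This gives 1). Since $A'$ does not meet $F'$, we also get
$$\SO_{Y'}(-F')|_{F'}\simeq L|_F.$$

\smallskip
\emph{Step 4: the contraction.} Let $\ell_0,\ldots,\ell_N$ be sections of $L$ defining an immersion of $Y$. Let $a'$ and $f'$ be the canonical sections of $\SO(A')$ and $\SO(F')$. The sections $a',f'\ell_0,\ldots,f'\ell_N$ of $\SO(A')$ define a morphism $\mu:Y'\to\PP^{N+1}$, and $F'$ is the preimage of $o=(1:0:\cdots:0)$. By \eqref{charts}, $Y'\setminus F'$ is a closed subscheme of the total space of $L$, with fibre coordinate $\xi$. The map $(\xi:\ell_0:\cdots:\ell_N)$ is an immersion of this total space. Therefore the proper morphism
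$$\gamma=(\psi\rho,\mu):Y'\to B\times\PP^{N+1}$$
is a closed immersion over the complement of $B\times\{o\}$.

Identify $D$ with $D\times\{o\}$, which contains $\gamma(F')$. Let $X'$ be the relative spectrum of the reduced coherent algebra $\gamma_*\SO_{Y'}\times_{\gamma_*\SO_{F'}}\SO_D$. It is finite over $B\times\PP^{N+1}$, hence projective over $B$. The two projections of the algebra give a morphism $g:Y'\to X'$ and a closed immersion $D\subset X'$, with $g(F')\subset D$. The morphism $Y'\sqcup D\to X'$ is proper and dominant, hence surjective. So $D$ is the set-theoretic preimage of $B\times\{o\}$ in $X'$. It follows that $F'=g^{-1}(D)_{\rm red}$ and that 2) holds.

\smallskip
\emph{Step 5: the forms vanishing on $F'$.} By \eqref{charts} and Lemma \ref{toric}, $\mathcal M^p=\DB^p_{Y',F'}$ is a torsion-free sheaf, which we regard as a sheaf of rational forms, and $\mathcal M^0=\SO_{Y'}(-F')$. Put $\mathcal E^p=\mathcal M^p(F')|_{F'}$. This sheaf on $F'\simeq F$ depends on $n$, but we claim that there is an exact sequence
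\begin{equation}\label{uniform}
0\to\mathcal G^p\to\mathcal E^p\to\mathcal D^{p-1}\to0.
\end{equation}

We compute on the first toric variety of \eqref{charts}, with $r\geq1$; the result pulls back to $Y'$ by flatness. Its coordinate ring has the basis
$$u^jx^by^dw^v,\qquad j\geq0,\quad b\geq0,\quad d\geq0,\quad\min_ib_i=0,\quad v\in\mathbb Z^t.$$
These are the Laurent monomials $x^ay^cw^v$ such that $a_i\geq0$ and $c_l+\alpha_la_i\geq0$ for all $i$ and $l$. The divisor $F'$ corresponds to the faces $a_i=0$, that is, to $j=0$. On the basis element above, $c_l+\alpha_la_i$ takes the value $d_l+\alpha_lb_i$. For $j\geq1$, the space $V_m$ is thus defined by the equations $c_l+\alpha_la_i=0$ for the pairs $(i,l)$ with $b_i=d_l=0$. It does not depend on $j$, and we call it $V_{b,d}$.

If all $d_l$ are positive, $V_{b,d}$ is the whole space. Otherwise, since some $b_i$ vanishes,
$$V_{b,d}=k\cdot\dlog u\ \oplus\ V'_{b,d},$$
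where $V'_{b,d}$ is spanned by the $\dlog x_i$ with $b_i>0$, the $\dlog y_l$ with $d_l>0$, and all the $\dlog w_i$. Lemma \ref{toric} gives
$$\mathcal M^p=\bigoplus_{j\geq1}\ \bigoplus_{b,d,v}u^jx^by^dw^v\,\Lambda^pV_{b,d}.$$
Hence $\mathcal M^p\subset\rho^*\mathcal L^p(-F')$ near $F'$, and this inclusion identifies $\mathcal E^p$ with the subsheaf
$$\bigoplus_{b,d,v}x^by^dw^v\,\Lambda^pV_{b,d}\ \subset\ \mathcal L^p|_F.$$

The summands with all $d_l$ positive make up the image of $\mathcal L^p(-H)$. In each of the other summands, the image of $\Omega^p_Y$ is $x^by^dw^v\Lambda^pV'_{b,d}$. So $\mathcal G^p\subset\mathcal E^p$, and $\omega\mapsto\dlog u\wedge\omega$ is an isomorphism $\mathcal D^{p-1}\to\mathcal E^p/\mathcal G^p$. Here $u$ is a local equation of the divisor $F-nA$ on $Y$. Another choice changes $\dlog u$ by a regular $1$-form on $Y$, and exterior multiplication by such a form sends $\mathcal G^{p-1}$ into $\mathcal G^p$. The local isomorphisms therefore glue, which proves \eqref{uniform}.

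\smallskip
\emph{Step 6: the vanishing.} The sheaf $\mathcal M^p/\mathcal M^p(-jF')$ has a filtration with quotients $\mathcal E^p\otimes L^i$, for $1\leq i\leq j$. By \eqref{serre} and \eqref{uniform}, it has no higher direct image under $g$. By the theorem on formal functions, the completion of $R^qg_*\mathcal M^p$ along $D$ vanishes for $q>0$. This coherent sheaf is supported on $D$, so it is zero. By \eqref{excision} we get a triangle
$$g_*\mathcal M^p\to\DB^p_{X'}\to\DB^p_D\xrightarrow{+1}.$$
If $D$ is totally Du Bois, it follows that $\DB^p_{X'}$ is concentrated in degree zero. Finally, $g_*\mathcal M^0$ is the ideal of $D$ in $X'$, by 2). The five lemma gives $\SO_{X'}\simeq\DB^0_{X'}$.
\end{proof}

\section{Existence of Du Bois models}

\subsection{Preparation}

The coordinate ring of the central seminormalization is an integral closure in a ring of regulous functions \cite[Thm.~8.7]{Mo}. This suggests the following notion.

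\begin{defn}
A variety $X$ is \emph{$\CC$-seminormal} if $X^\circ$ is dense and, for every affine open subset $U$, the ring $\SO(U)$ is integrally closed in $\SRR(U)$.
\end{defn}

Let $Z$ be a closed subvariety of $X$, and let $D\to Z$ be a $\CC$-bijection with $D^\circ$ dense. Embed $D$ in some $X\times\PP^m$, and compose with a Veronese embedding whose first coordinate is $\Phi$. We get a closed immersion $D\subset X\times\PP^N$ with $D^\circ\subset X\times\A^N$. By Lemma \ref{regulous}, $D^\circ$ is the graph of a regulous map $\tau:Z\to\A^N$. We write $Z^\tau$ for the closure in $X\times\PP^N$ of the graph of any such map, so that here $D=Z^\tau$.

\begin{lem}\label{preparation}
Let $X$ be an irreducible variety. Let $Z\subsetneq X$ be a closed subvariety, with $Z^\circ$ dense, which contains the admissible singular points of $X$. Let $\tau:Z\to\A^N$ be regulous. There are a projective birational morphism $\nu:Y\to X$ with $Y$ smooth, a simple normal crossing divisor $F\subset Y$, and an $X$-morphism $\psi:Y\to X\times\PP^N$, such that:
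\begin{enumerate}
\item[1)] $\nu$ is an isomorphism over a neighborhood of $(X\setminus Z)^\circ$.
\item[2)] $F^\circ=\nu^{-1}(Z)^\circ$ and $\psi(F)=Z^\tau$.
\item[3)] Assume that $X$ is normal, that $Z$ has codimension at least two, that $Z^\tau\to Z$ is a $\CC$-bijection, and that $Z^\tau$ is $\CC$-seminormal. Then $F\to Z^\tau$ has geometrically connected fibres.
\end{enumerate}
\end{lem}

\begin{proof}
If $Z$ is empty this is resolution of singularities. Otherwise let $U$ be an affine neighborhood of $X^\circ$. Apply Proposition \ref{extension} to the coordinates of $\tau$ one after the other. We get a chart $U_1$ of $(U,Z\cap U)$, with section $\sigma$, and a morphism $h:U_1\to\A^N$ with $h\circ\sigma=\tau$ on $Z$. Embed $U_1$ as an open subset of an irreducible variety $X_1$, projective over $X$, on which $h$ extends to a morphism to $\PP^N$. In case 3) we take $U_1$ and $X_1$ normal.

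Let $Z_1\subset X_1$ be the closure of $\sigma(Z^\circ)$. Its image in $X\times\PP^N$ is $Z^\tau$. Let $Y\to X_1$ be a log resolution of $(X_1,Z_1)$ which is an isomorphism outside $Z_1\cup\Sing X_1$, and let $F$ be the reduced preimage of $Z_1$. Then 1) holds, $\psi(F)=Z^\tau$, and $F\subset\nu^{-1}(Z)$.

Let $y\in Y^\circ$ lie over $x\in Z$, and let $V\subset k(Y)$ be an admissible valuation ring centred at $y$ (Lemma \ref{points}). It gives a point $a\in X(V)$. The point $\sigma(a)$ and the point of $X_1(V)$ coming from $Y$ agree generically, so they are equal. Hence $y$ maps to $\sigma(x)\in Z_1$, and 2) is proved.

In case 3), the fibres of $F\to Z_1$ are geometrically connected because $X_1$ is normal. It remains to treat $\theta:Z_1\to Z^\tau$, and by Zariski's connectedness theorem it suffices to show that $\theta_*\SO_{Z_1}=\SO_{Z^\tau}$. The map $\sigma$ induces a regulous section $\sigma'$ of $\theta$ with dense image. Let $W\subset Z^\tau$ be an affine open subset and let $s\in\SO(\theta^{-1}W)$. Since $\theta$ is proper, $s$ is integral over $\SO(W)$. So is the regulous function $s\circ\sigma'$, which is therefore regular on $W$. Its pull-back agrees with $s$ on the image of $\sigma'$, hence everywhere.
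\end{proof}

\subsection{Seminormal Du Bois models}

\begin{thm}\label{induction}
Let $X$ be a variety, and let $f:X\to T$ be a regulous map to a projective variety. There is a $\CC$-bijection $\pi:X'\to X$ such that $X'$ is totally Du Bois and $\CC$-seminormal, and $f\circ\pi$ is induced by a morphism $X'\to T$.
\end{thm}

\begin{proof}
Replace $X$ by the closure of $X^\circ$. We use induction on its dimension, starting with the empty variety. Choose a smooth dense open subset on which $f$ is a morphism, and let $Z$ be the closure of the set of admissible points outside it. Let $D\to Z$ be given by the induction hypothesis applied to $f|_Z$, and write $D=Z^\tau\subset X\times\PP^N$.

Apply Lemma \ref{preparation} to each irreducible component $X_i$ of $X$, with the closure of $(Z\cap X_i)^\circ$ and the restriction of $\tau$. The disjoint union of the results is a smooth variety $Y$, with a divisor $F$ mapping into $D$. Each admissible point of $X\setminus Z$ lies on exactly one $X_i$. So, for $K\in\CC$,
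\begin{equation}\label{bijective}
(Y\setminus F)(K)\to(X\setminus Z)(K)\quad\text{is bijective.}
\end{equation}

The rational map $Y\dashrightarrow T$ given by $f$ is defined on $(Y\setminus F)^\circ$. Blow up further, away from a neighborhood of this set, so that it becomes a morphism and the reduced preimage of $F$ has simple normal crossings. Call this preimage $F$ again, and remove from it the components without admissible points. Then \eqref{bijective} still holds, and $F^\circ$ is dense in $F$ by Lemma \ref{points}. By Lemma \ref{regulous}, the morphism $Y\to T$ agrees with $f$ at every admissible point.

Put $B=X\times\PP^N\times T$, and embed $D$ in $B$ by means of its morphism to $T$. The morphism $Y\to B$ sends $F^\circ$, and hence $F$, into $D$. Theorem \ref{gluing} gives a totally Du Bois variety $X'$, projective over $B$ and therefore over $X$. For $K\in\CC$ we have
\begin{equation}\label{count}
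X'(K)=D(K)\sqcup(Y\setminus F)(K)\simeq Z(K)\sqcup(X\setminus Z)(K)=X(K).
\end{equation}
So $\pi:X'\to X$ is a $\CC$-bijection. The morphism $X'\to T$ induces $f\circ\pi$ on both parts of \eqref{count}.

It remains to prove that $X'$ is $\CC$-seminormal. Admissible points are dense in $D$ and in $Y'$, hence in $X'$. Let $U\subset X'$ be an affine open subset, and let $s\in\SRR(U)$ be integral over $\SO(U)$. The values of $s\circ g$ at the generic points define a rational function $s_1$ on $g^{-1}(U)$. It is integral over $\SO(U)$ and $Y'$ is normal, so $s_1$ is regular. The admissible points of $Y'$ are smooth, so $s_1$ agrees with $s\circ g$ at all of them (Lemma \ref{regulous}). Since $D$ is $\CC$-seminormal, the restriction of $s$ to $D\cap U$ is a regular function $s_2$. The functions $s_1$ and $s_2\circ g$ agree on $F'\cap g^{-1}(U)$, because admissible points are dense in $F'$. By 2) of Theorem \ref{gluing}, the pair $(s_1,s_2)$ is a regular function on $U$. It is equal to $s$ by \eqref{count}.
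\end{proof}

\subsection{Birational and normal Du Bois models}

The variety of Theorem \ref{induction} may be reducible when $X$ is irreducible. For instance, an isolated real point of a curve becomes a component of its own. To obtain a birational model, we keep the components of $F$ without admissible points.

\begin{thm}\label{main}
Let $X$ be an irreducible variety. There is a birational $\CC$-bijection $\pi:X'\to X$ such that:
\begin{enumerate}
\item[1)] $X'$ is irreducible and totally Du Bois.
\item[2)] $\pi$ is an isomorphism over a neighborhood of the smooth admissible points.
\item[3)] $X'$ is normal if $X$ is normal.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z$ be the closure of $(\Sing X)^\circ$. Let $D=Z^\tau\to Z$ be given by Theorem \ref{induction}, with $T$ a point. Take $Y$, $F$ and $\psi$ from Lemma \ref{preparation}, and apply Theorem \ref{gluing} with $B=X\times\PP^N$. The resulting variety $X'$ is totally Du Bois, and $\pi:X'\to X$ is a $\CC$-bijection as in \eqref{count}. Since $F'\to D$ is surjective, so is $g$. Hence $X'$ is irreducible and $\pi$ is birational. Over $X\setminus Z$ we have $X'=Y'$, so 2) follows from assertion 1) of Lemma \ref{preparation} and assertion 1) of Theorem \ref{gluing}.

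Assume that $X$ is normal. Then $Z$ has codimension at least two, and 3) of Lemma \ref{preparation} applies. So $F'\to F\to D$ is surjective with geometrically connected fibres. In its Stein factorization, the finite morphism is a universal homeomorphism with reduced source. It is an isomorphism, because $D$ is seminormal and the characteristic is zero. Thus $g_*\SO_{F'}=\SO_D$, and 2) of Theorem \ref{gluing} gives $\SO_{X'}=g_*\SO_{Y'}$. Since $Y'$ is normal, so is $X'$.
\end{proof}

\begin{rem}
If $K$ is an admissible local field, then $X'(K)\to X(K)$ is a proper continuous bijection, hence a homeomorphism. With $k=\Q$ and $\varphi=t^2+1$, the same morphism is bijective on rational points and is a homeomorphism over $\R$ and over $\Q_p$ for all $p\equiv3\bmod 4$.

Over an algebraically closed field there is no such theorem. Indeed, by Zariski's main theorem, a birational morphism onto a normal variety which is bijective on closed points is an isomorphism.
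\end{rem}

\section{Applications to real algebraic varieties}

In this section $\CC$ is the class of real fields. Following \cite{Mo}, an irreducible variety $X$ over $\R$ with smooth real points is called \emph{central} if $X(\R)$ equals $\Cent X$, the Euclidean closure of the set of these points.

\subsection{Biregulous models and central seminormalization}

\begin{thm}\label{real}
\begin{enumerate}
\item[1)] In Theorems \ref{induction} and \ref{main}, the map $X'(\R)\to X(\R)$ is a biregulous homeomorphism.
\item[2)] Let $V\subset\R^n$ be an algebraic set. For some $m$, there is a biregulous homeomorphism of $\R^{n+m}$ which maps $V\times\{0\}$ onto an algebraic set whose Zariski closure in $\A^{n+m}$ is totally Du Bois.
\item[3)] Let $X$ be affine and central. Then the variety $X'$ constructed in Theorem \ref{induction} is irreducible, birational to $X$ and centrally seminormal, and $\pi$ factors through the central seminormalization of $X$. If $X$ is a curve, then $X'$ is its central seminormalization.
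\end{enumerate}
\end{thm}

\begin{proof}
Assertion 1) follows from Lemma \ref{regulous} and Proposition \ref{usual}.

For 2) we may assume $V\neq\R^n$. Apply Theorem \ref{induction} to the Zariski closure of $V$, and embed an affine neighborhood $U$ of $X'^\circ$ as a closed subvariety of $\A^m$. Its real points are Zariski dense. Extend $\pi|_U$ to a polynomial map $\beta:\R^m\to\R^n$. By Proposition \ref{extension}, $\pi^{-1}$ extends to a regulous map $\alpha:\R^n\to\R^m$. The map
$$(x,y)\mapsto\big(x-\beta(y+\alpha(x)),\ y+\alpha(x)\big)$$
is a composite of two biregulous shears, and it sends $V\times\{0\}$ onto $\{0\}\times U(\R)$.

In 3), the set $X'(\R)\simeq X(\R)$ has local dimension $\dim X$ at each point, and it is Zariski dense in $X'$. So every component of $X'$ has dimension $\dim X$. As $\dim D<\dim X$, we get $X'=g(Y')$, which is irreducible, central and birational to $X$. For a central affine variety $U$, the coordinate ring of the central seminormalization is the integral closure of $\SO(U)$ in $\SRR(U)$, by \cite{FMQ} or \cite[Thm.~8.7]{Mo}. The $\CC$-seminormality of $X'$ therefore gives both its central seminormality and the factorization. If $X$ is a curve, then $\pi$ is finite, so $\SO(X')$ is also contained in the integral closure of $\SO(X)$ in $\SRR(X)$.
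\end{proof}

\subsection{A theorem of Traverso's type}

Traverso \cite{T} related seminormality to the invariance of the Picard group under polynomial extensions. With the results of Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW2}, our models give this invariance for the whole Grothendieck group. The link between Du Bois complexes and $K$-regularity is developed further by Shen \cite{Sh}.

\begin{thm}
Let $X$ be a variety and let $R=\SRR(X)$. Then $R$ is a directed union of coordinate rings of totally Du Bois affine varieties, and
$$K_n(R)\simeq K_n(R[t_1,\ldots,t_m])\qquad\text{for all } n\leq0\ \text{and}\ m\geq1.$$
\end{thm}

\begin{proof}
Given $f_1,\ldots,f_r\in R$, apply Theorem \ref{induction} with $T=(\PP^1)^r$. The $f_i$ become regular on an affine neighborhood $U$ of $X'^\circ$, and $\SO(U)$ is a finitely generated subalgebra of $\SRR(U)=R$. This proves the first assertion.

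Since $K$-theory commutes with directed unions, it is enough to treat $\SO(U)$. By \cite[Thms.~0.1 and 0.4]{CHWW2}, the isomorphisms hold as soon as $U$ is seminormal and $H^q_{\rm cdh}(U,\Omega^p_{/\Q})=0$ for all $p$ and all $q>0$. On smooth schemes, and hence as a cdh sheaf, $\Omega^p_{/\Q}$ has a finite filtration with quotients $\Omega^i_{k/\Q}\otimes_k\Omega^{p-i}_{/k}$. Finally $H^q_{\rm cdh}(U,\Omega^p_{/k})=H^q(U,\DB^p_U)$ vanishes for $q>0$, because $U$ is affine and totally Du Bois.
\end{proof}

The same proof applies in case ($\varphi$).

\subsection{Rational and log canonical singularities}

Let $X$ be a normal central surface over $\R$. Choose a resolution $Y\to X$ whose exceptional divisor has simple normal crossings, and on which two exceptional curves with real points meet only at real points. For $x\in X(\R)$, let $F_x$ be the union of the exceptional curves over $x$ which have real points.

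\begin{prop}\label{surfaces}
The following properties are equivalent:
\begin{enumerate}
\item[1)] $X(\R)$ is biregulous to $X'(\R)$, for some irreducible normal surface $X'$ with rational singularities.
\item[2)] Every non-empty $F_x$ is a connected tree of rational curves.
\end{enumerate}
\end{prop}

\begin{proof}
Assume 2). Apply Theorem \ref{gluing} with $B=X$, $F=\bigcup F_x$, and $D$ the image of $F$. Since $X$ is central, $Y(\R)\to X(\R)$ is surjective, so $D$ contains every real point over which $Y\to X$ is not an isomorphism. Hence $X'\to X$ is a $\CC$-bijection. The fibres of $F'\to D$ are again trees of rational curves, so $g_*\SO_{F'}=\SO_D$ and $R^1g_*\SO_{F'}=0$. By Theorem \ref{gluing} we get $Rg_*\SO_{Y'}=\SO_{X'}$. The toric singularities of $Y'$ are rational, hence so are those of $X'$.

Assume 1). A biregulous homeomorphism is birational. Blow up points of a smooth compactification of $Y$, to obtain a surface $\widehat Y$ which maps to a normal compactification of $X'$. Let $x'\in X'(\R)$ correspond to $x$. By continuity of the homeomorphism and of its inverse, a curve of $\widehat Y$ with infinitely many real points is contracted to $x$ if and only if it is contracted to $x'$.

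Since $X'$ has rational singularities, the complex fibre over $x'$ is a point or a tree of smooth rational curves. Complex conjugation fixes the path joining two fixed vertices of this tree. So the curves on such a path are invariant and meet at real points. The curves with infinitely many real points therefore form a connected subtree, if there are any. It is obtained from $F_x$ by the real blowings up, each of which adds a rational leaf or subdivides an edge. This gives 2).
\end{proof}

\begin{ex}\label{fermat}
Let $d\geq5$ be odd, and let $X$ be the cone $x^d+y^d+z^d=0$ over the Fermat curve $C$. It is normal and central, so it is its own central seminormalization, and $X(\R)$ is homeomorphic to $\R^2$. The normal cone over a polarized smooth curve $(C,L)$ is Du Bois if and only if $H^1(C,L^j)=0$ for all $j\geq1$, and it is then totally Du Bois \cite[\S7]{SVV}. Thus $X$ is not Du Bois, and $\pi$ cannot be finite in Theorem \ref{main}.

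Consider the functions $\mu/(x^2+y^2+z^2)^n$, where $\mu$ runs through the monomials of degree $2n+1$. They define a biregulous homeomorphism, with linear inverse, from $X(\R)$ onto the real points of the cone over $(C,\SO_C(2n+1))$. This cone is totally Du Bois as soon as $2n+1>d-3$.

Now let $X'$ be any irreducible normal surface with $X'(\R)$ biregulous to $X(\R)$. As in the proof of Proposition \ref{surfaces}, the curve $C$ is exceptional on a resolution of $X'$. It has genus at least $6$. Exceptional curves have genus $0$ over a rational surface singularity, and genus at most $1$ over a log canonical one \cite[Ch.~3]{Ko}. So $X'$ has a singular point which is neither rational nor log canonical, and Theorem \ref{main} holds for neither class.
\end{ex}

\begin{thebibliography}{CHWW2}

\bibitem[AK]{AK} S. Akbulut, H. King, {\it Topology of real algebraic sets}, MSRI Publications 25, Springer, (1992)

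\bibitem[AB]{AB} A. Andreotti, E. Bombieri, {\it Sugli omeomorfismi delle variet\`a algebriche}, Ann. Scuola Norm. Sup. Pisa (3) 23, 431--450, (1969)

\bibitem[Ar]{Ar} M. Artin, {\it Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. 91, 88--135, (1970)

\bibitem[BFMQ]{BFMQ} F. Bernard, G. Fichou, J.-P. Monnier, R. Quarez, {\it Algebraic characterizations of homeomorphisms between algebraic varieties}, Math. Z. 308, Paper No. 12, (2024)

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, {\it Real algebraic geometry}, Springer, (1998)

\bibitem[CHWW1]{CHWW1} G. Corti\~nas, C. Haesemeyer, M. E. Walker, C. Weibel, {\it The $K$-theory of toric varieties}, Trans. Amer. Math. Soc. 361, 3325--3341, (2009)

\bibitem[CHWW2]{CHWW2} G. Corti\~nas, C. Haesemeyer, M. E. Walker, C. Weibel, {\it Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. 181, 421--448, (2010)

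\bibitem[DB]{DB} P. Du Bois, {\it Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France 109, 41--81, (1981)

\bibitem[FHMM]{FHMM} G. Fichou, J. Huisman, F. Mangolte, J.-P. Monnier, {\it Fonctions r\'egulues}, J. Reine Angew. Math. 718, 103--151, (2016)

\bibitem[FMQ]{FMQ} G. Fichou, J.-P. Monnier, R. Quarez, {\it Weak and semi normalization in real algebraic geometry}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (5) 22, 1511--1558, (2021)

\bibitem[Gr]{Gr} A. Grothendieck, {\it Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, (1968)

\bibitem[HJ]{HJ} A. Huber, C. J\"order, {\it Differential forms in the h-topology}, Algebraic Geometry 1, 449--478, (2014)

\bibitem[Kl]{Kl} S. L. Kleiman, {\it The transversality of a general translate}, Compositio Math. 28, 287--297, (1974)

\bibitem[Ko]{Ko} J. Koll\'ar, with the collaboration of S. Kov\'acs, {\it Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, (2013)

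\bibitem[KN]{KN} J. Koll\'ar, K. Nowak, {\it Continuous rational functions on real and $p$-adic varieties}, Math. Z. 279, 85--97, (2015)

\bibitem[Mo]{Mo} J.-P. Monnier, {\it Central algebraic geometry and seminormality}, arXiv:2103.09610, (2021)

\bibitem[PS]{PS} M. Popa, W. Shen, {\it Du Bois complexes of cones over singular varieties, local cohomological dimension, and $K$-groups}, arXiv:2406.03593, (2024)

\bibitem[Sh]{Sh} W. Shen, {\it On higher Du Bois singularities and $K$-regularity}, arXiv:2504.12402, (2025)

\bibitem[SVV]{SVV} W. Shen, S. Venkatesh, A. D. Vo, {\it On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977, (2023)

\bibitem[T]{T} C. Traverso, {\it Seminormality and Picard group}, Ann. Scuola Norm. Sup. Pisa (3) 24, 585--595, (1970)

\end{thebibliography}
\end{document}
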